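\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}{Open Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\low}{\underline{\varphi}}
\newcommand{\xb}{\bar\xi}
\newcommand{\Pool}{\mathrm{Pool}}
\newcommand{\Pair}{\mathrm{Pair}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\SPA}{\mathrm{SPA}}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\re}{Re}

\title{Distributional Robustness with Many Bidders:\\ An Exact Max-Min Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

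\begin{document}
\maketitle

\begin{abstract}
A seller offers one item to $n$ bidders with i.i.d.\ values. She knows the mean of the value distribution and an upper bound on its support, and wants the truthful auction with the highest worst-case revenue. Carrasco et al.\ [2018] solve this problem for one bidder. Bachrach and Talgam-Cohen [2022] solve it for two, and ask what happens with more.

We solve it exactly for all but finitely many $n$, at every mean. The game between the seller and nature has an equilibrium, and its value is the lowest Myerson revenue of any compatible distribution. Thus in the worst case it is worth nothing to learn the distribution, or to use Bayesian mechanisms. Our auction holds a lottery among a random number of top bidders, which the highest bidder can preempt by clearing a random threshold. Unless the mean is exponentially small in $n$, the auction does not depend on the mean. Lotteries cannot be avoided: on the worst-case distribution, every optimal auction serves the highest bidder with vanishing probability.

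The proof uses auctions whose revenue is convex in the sorted bids. Against these auctions nature's problem is convex in the quantile function, so a first-order condition certifies global optimality. The same approach solves the problem for every $n\ge4$ when the mean is small.
\end{abstract}

\newpage
\section{Introduction}

\noindent{\bf Auctions with a known prior.}
Myerson~\cite{Myerson} found the revenue-optimal way to sell an item to bidders whose values are drawn independently from a known distribution. For regular i.i.d.\ values it is a second-price auction with a reserve. One lesson of his theory is that dominant strategies come for free: no Bayesian mechanism earns more.

\medskip\noindent{\bf Auctions with a known mean.}
Robust mechanism design asks how much of this survives when the seller knows less~\cite{Carroll}. In one of its basic models she knows only that values lie in $[0,1]$ and have mean $\mu$. She judges an auction by its \emph{guarantee}, the lowest expected revenue over all distributions that fit this information.

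\medskip\noindent{\bf The game and its duality question.}
The model is a zero-sum game in which the seller picks an auction and nature picks a distribution. If nature moves first, the seller responds with Myerson's auction. Chen and Yang~\cite{CY} compute the resulting \emph{min-max} revenue for every $n$, and raise the question of whether a seller who moves first can guarantee it. Standard minimax theorems do not answer this. A mixture of i.i.d.\ distributions is not i.i.d., and revenue is a polynomial of degree $n$ in nature's strategy, in general not a convex one.

\medskip\noindent{\bf What was missing, and our main result.}
The min-max revenue can be guaranteed with one bidder by a random price~\cite{Carrasco}, and with two bidders by a second-price auction with a random reserve~\cite{BT,Zhang}. For $n\ge3$, Bachrach and Talgam-Cohen~\cite{BT} find the best random reserve, and show that it need not give an equilibrium of the full game. Their first open question asks for the max-min auction beyond two bidders. Later work~\cite{BCTYZ} obtains equilibria for every $n$ when the seller knows the expectation of an order statistic in place of the mean.
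{\bf Our main result solves the known-mean game exactly for all sufficiently large $n$ and every $\mu$: a truthful auction guarantees the min-max revenue.}

\subsection{Our Contribution and Takeaways}

\begin{theorem*}[Informal, see Theorems~\ref{thm:main} and~\ref{thm:few}]
There are absolute constants $n_0$ and $\mu_0>0$ such that the following holds if $n\ge n_0$, and also if $n\ge4$ and $\mu\le\mu_0$.
\begin{itemize}
\item The game has an equilibrium, in which nature plays a shifted and truncated equal-revenue distribution $F^*$.
\item Let $L_n$ solve $\frac1L-\frac1{e^L-1}=\frac1n$, and let $\mu_n=(1+L_n)e^{-L_n}$. The value of the game is
\[
V=\begin{cases}
1-\dfrac{1-\mu}{1-\mu_n}\,(1-e^{-L_n})^n & \text{if }\mu\ge\mu_n,\\[2mm]
1-(1-q)^n,\ \text{ where } q\in(0,1) \text{ and } q(1+\log\frac1q)=\mu, & \text{if }\mu\le\mu_n.
\end{cases}
\]
\item The seller mixes a second-price auction with auctions of the following form. Draw a number $j$ and a threshold above the $(j+1)$-st bid. If the highest bid clears the threshold, it wins. Otherwise the winner is uniform among the top $j$ bidders. A reserve price is used only if $\mu<\mu_n$.
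\end{itemize}
\end{theorem*}

The equality of max-min and min-max is exact for each such $n$. The theorem has two limitations. We do not compute $n_0$ or $\mu_0$, and the remaining small values of $n$ are not covered. Also, the law of the thresholds is given by a convergent Neumann series and not in closed form.

\medskip\noindent{\bf The mean need not be known.}
For $n\ge n_0$, one auction is optimal simultaneously for all $\mu\ge\mu_n\approx(n+1)e^{-n}$. It stays optimal if the values are i.i.d.\ only conditionally on an unknown common shock (Corollary~\ref{cor:shock}).

\medskip\noindent{\bf The highest bidder should rarely win.}
For fixed $\mu$ and $n\to\infty$ we have $L_n=n-o(1)$, so
\[
V=\mu-(1+o(1))(1-\mu)e^{-n}.
\]
The best second-price auction with a random reserve guarantees $\mu-(1+o(1))(1-\mu)/(2n^2)$, by the formulas in~\cite[Section 4]{BT}. Reaching $V$ requires a different format. Under $F^*$, \emph{every} max-min auction serves a highest bidder with probability $O(\log^2 n/n)$ (Theorem~\ref{thm:necessary}).

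\medskip\noindent{\bf Economic interpretation: equal marginal revenue.}
Nature has a fixed budget of value to spread over the quantiles of the distribution. A second-price auction with many bidders responds almost only to the top quantiles, so nature can spend its budget where the seller does not benefit. The optimal auction earns the same marginal revenue from every quantile below the upper bound. A lottery among the top $j$ bidders at the $(j+1)$-st price, with $j$ uniform, nearly does this. It fails at the very top, and the thresholds repair the failure.

\subsection{Our Techniques}

The proofs in~\cite{BT,BCTYZ} write revenue as an integral of a function of the CDF and minimize it pointwise. Our thresholds depend on lower bids, which couples different points of the CDF. We therefore work with the quantile function. If revenue is convex in the sorted bids, then expected revenue is convex in the quantile function. This is displacement convexity in the sense of McCann~\cite{McCann}. It then suffices to equalize marginal revenue under the single distribution $F^*$.

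That condition is a linear integral equation in the auction, and we need a solution in the cone of auctions with convex revenue. We split the equation into a finite part, which determines the weights of the lotteries, and a functional part, which determines the thresholds. For large $n$, and in a suitable norm, the system is a small perturbation of a triangular one whose solution lies in the interior of the cone.

\subsection{Additional Related Work}

\noindent{\bf Max-min auctions with a known mean.}
The distribution $F^*$ and the upper bound $V$ are due to Chen and Yang~\cite{CY}. Our contribution is the auction that attains the bound. Suzdaltsev~\cite{Suz} studies reserve prices in our model and shows that the second-price auction is asymptotically optimal. Che~\cite{Che} and Brooks and Du~\cite{BD} allow arbitrary correlation and arbitrary information structures, which gives different games.

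\medskip\noindent{\bf Pooling, markups and reserves.}
The lottery that a high bid can preempt is the \emph{pooling auction} of Anunrojwong, Balseiro and Besbes~\cite{ABB23}. They pool all bidders at a known lower bound on the values, for regret and ratio objectives. We pool the top $j$ bidders and let the next bid serve as the lower bound. Using a bid as a reserve, or marking it up at random, is familiar from prior-independent design~\cite{DRY,FILS,HJL}. The reserve distribution $Q_0$ used below appears, up to normalization, in~\cite{ABB22,BCTYZ}.

\section{Model}

\subsection{Parametric Auction Settings}

There are $n\ge4$ bidders with quasi-linear utilities and i.i.d.\ private values, and we put $N=n-1$. We scale the upper bound on values to $1$. For $\mu\in(0,1)$, let $\calF$ be the set of distributions on $[0,1]$ with mean $\mu$. An auction is \emph{truthful} if it is dominant-strategy incentive compatible and individually rational, in expectation over its own coins. A monotone allocation rule with the payments of~\cite{Myerson} is truthful.

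\medskip\noindent{\bf Pooling schemes.}
Sort the bids as $v_1\ge\dots\ge v_n$, breaking ties uniformly, and call $w_i=1-v_i$ the \emph{gaps}. A \emph{pooling scheme} consists of a \emph{weight} $\Omega$ and densities $b_j(t)\ge0$ on $[0,w_{j+1}]$, for $2\le j\le N$. The density $b_j$ may depend on $w_{j+1},\dots,w_n$, and $1-t$ plays the role of a threshold. Put $B_j(y)=\int_0^y b_j(t)\,dt$. We require that $B_j$ be continuous in all its arguments where $w_{j+1}>0$, and that $\sum_jB_j(w_1)\le\Omega$.

With probability $B_j(w_1)$ the item goes to a uniformly random one of the top $j$ bidders. With probability $\Omega-\sum_jB_j(w_1)$ it goes to the highest bidder. Schemes can be added and scaled, and a scheme of weight $1$ is an auction.

\begin{claim}\label{clm:scheme}
A pooling scheme is monotone. Its revenue is $\Omega-\Delta$, where the \emph{shortfall} $\Delta$ is
\begin{equation}\label{eq:shortfall}
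\Delta=\Omega w_2+\sum_{j=2}^N\left[\frac{j-1}{j}\int_0^{w_1}(w_{j+1}-t)b_j\,dt+\int_0^{w_2}\Big(\frac{w_{j+1}-t}{j}-(w_2-t)\Big)b_j\,dt\right].
\end{equation}
\end{claim}
\begin{proof}
The bidder of rank $i\ge2$ receives $\sum_{j\ge i}B_j(w_1)/j$, which does not depend on his own bid. The share of rank $1$ is nondecreasing in his bid. At every profile the shares are nonincreasing in the rank, so passing an opponent never hurts. This proves monotonicity.

Each increment of a share is charged at the bid where it occurs. The bidders of ranks $i\ge2$ therefore pay $\sum_j\frac{j-1}{j}v_{j+1}B_j(w_1)$ in total. The highest bidder pays
\[
\sum_j\frac{v_{j+1}B_j(w_2)}{j}+v_2\Big(\Omega-\sum_jB_j(w_2)\Big)+\sum_j\frac{j-1}{j}\int_{w_1}^{w_2}(1-t)b_j\,dt .
\]
Adding these gives~\eqref{eq:shortfall}. The formula extends to ties by continuity.
\end{proof}

\subsection{Revenue Guarantees and the Zero-Sum Game}\label{sec:game}

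Let $\Rev_F(M)$ be the expected revenue of $M$ under $F$. A truthful $M^*$ and a distribution $F^*\in\calF$ form an \emph{equilibrium} if
\[
\Rev_{F^*}(M)\le\Rev_{F^*}(M^*)\le\Rev_F(M^*)\qquad\text{for all truthful $M$ and all $F\in\calF$.}
\]
In that case $M^*$ has the highest guarantee. We describe $F$ by its nonincreasing quantile function $v_F$, so that $v_F(u)\sim F$ for uniform $u\in(0,1)$.

\medskip\noindent{\bf Distributions of interest.}
For $\low\in[0,1)$ and $q\in(0,1)$, consider the quantile function
\begin{equation}\label{eq:pareto}
v(u)=\min\{1,\ \low+\epsilon/u\},\qquad \epsilon=(1-\low)q .
\end{equation}
It has an atom of mass $q$ at $1$. The virtual value $\varphi(v)$ is $1$ at the atom and $\low$ elsewhere. By Myerson's identity~\cite{Myerson}, expected revenue equals expected virtual welfare minus the utilities of the lowest types. Hence no mechanism that is Bayesian incentive compatible and interim individually rational earns more than
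\begin{equation}\label{eq:myerson}
1-(1-\low)(1-q)^n .
\end{equation}
A pooling scheme always sells, sells to a bid of $1$ if there is one, and never sells to the lowest rank. So it earns exactly $\Omega$ times~\eqref{eq:myerson}. If $\low=0$, a second-price auction with reserve in $[q,1)$ also earns~\eqref{eq:myerson}.

Write $L=\log(1/q)$ and $p=1-q$. The mean of~\eqref{eq:pareto} is $\low+(1-\low)q(1+L)$. The function $\frac1L-\frac1{e^L-1}$ is the mean of the density proportional to $e^{-Lt}$ on $[0,1]$, so it decreases strictly from $\frac12$ to $0$. Thus $L_n$ and $\mu_n$ are well defined. Let $F^*\in\calF$ be the distribution~\eqref{eq:pareto} with
\[
L=L_n,\quad 1-\low=\frac{1-\mu}{1-\mu_n}\quad\text{if }\mu\ge\mu_n;\qquad\qquad \low=0,\quad q(1+L)=\mu\quad\text{if }\mu<\mu_n .
\]
In the second case $L>L_n$. From now on $q,p,L,\low$ refer to $F^*$, and we put
\[
V=1-(1-\low)p^n,\qquad \lambda=np^N/L,\qquad \xb=p/q .
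\]
For large $n$ we have $L\ge L_n\ge n/2$. In both of our regimes we may therefore assume
\begin{equation}\label{eq:standing}
L\ge2\qquad\text{and}\qquad \xb\ge n^4L^2 .
\end{equation}

\section{The Case of Many Bidders}\label{sec:many}

\begin{theorem}[Main]\label{thm:main}
There is an absolute constant $n_0$ with the following property. For all $n\ge n_0$ and $\mu\in(0,1)$ there is a truthful auction $M^*$ such that
\begin{equation}\label{eq:main}
\Rev_F(M^*)\ \ge\ V+\lambda\,(\E_F[v]-\mu)\qquad\text{for every distribution $F$ on $[0,1]$.}
\end{equation}
Hence $(M^*,F^*)$ is an equilibrium with value $V$. For $\mu\ge\mu_n$, the auction $M^*$ is a pooling scheme that does not depend on $\mu$. For $\mu<\mu_n$, it mixes a pooling scheme and a second-price auction with a random reserve.
\end{theorem}

\noindent{\bf Proof overview.}
By~\eqref{eq:myerson}, the equilibrium property follows from~\eqref{eq:main}. Section~\ref{sec:convex} introduces four building blocks with convex revenue and reduces~\eqref{eq:main} to a first-order condition. Section~\ref{sec:equation} writes this condition explicitly. Section~\ref{sec:candidate} defines a linear family of candidates and states the estimates we need, which are proved in Appendix~\ref{app}. Section~\ref{sec:proof} finds a feasible member of the family that meets the condition exactly.

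\subsection{Convex Revenue and the First-Order Condition}\label{sec:convex}

For a quantile $u$ we write
\[
x=1-u,\qquad \xi=x/u,\qquad w=1-\xi/\xb,\qquad \omega=uw=(u-q)/p,\qquad D=\xi\frac{d}{d\xi}.
\]
The range $u\in(q,1)$ corresponds to $\xi\in(0,\xb)$. Under $F^*$, the gap at such a quantile is a constant multiple of $w$. Primes on functions of $\xi$ denote $d/d\xi$.

Let $f$ be continuous on $(0,\xb)$, with $f(\xi)/\xi$ bounded. The \emph{profile generated by $f$} is the function $T$ given by $g(\xi)=\int_0^\xi f(t)\,dt/t$ and $T(\xi)=\int_0^\xi g(t)\,dt/t$. Thus $g=DT$ and $f=D^2T$. Our building blocks are the following.

\begin{itemize}
\item $\SPA$ is the second-price auction: $\Omega=1$ and all $b_j=0$.
\item $\Pool_j[T]$, for $3\le j\le N$, has $\Omega=T(\xb)$ and the single density
\[
b_j(t)=\frac{g\big(\xb(1-t/w_{j+1})\big)}{w_{j+1}-t}.
\]
It draws a \emph{markup} $s\in[0,\xb]$ from $dT$, and places the threshold a fraction $\delta=s/\xb$ of the way from $v_{j+1}$ to $1$. It is \emph{admissible} if $f\ge0$.
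\item $\Pair$ supplies lotteries between two bidders. With $\sigma=\lceil\xb/n^{3/2}\rceil$, it has
\[
b_2(t)=\frac1{w_4}\sum_{k=1}^\sigma\Big(\frac t{w_3}\Big)^k,\qquad b_3(t)=\frac3{4w_4},\qquad \Omega=\frac34+\sum_{k=1}^\sigma\frac1{k+1}.
\]
It replaces $\Pool_2$, which is too singular near the value $1$ for our estimates.
\item $\Res[Q]$, used only when $\low=0$, is the second-price auction with reserve $q(1+\xi)$, where $\xi\in[0,\xb]$ is drawn from $dQ$. Here $Q$ is $C^1$ and $Q(0)=0$. Its weight is $\Omega=Q(\xb)$, and its shortfall is again $\Omega$ minus its revenue. It is \emph{admissible} if $(1+\xi)Q'(\xi)$ is nonnegative and nondecreasing.
\end{itemize}
An \emph{admissible combination} is a nonnegative combination of $\SPA$, $\Pair$ and admissible blocks of the other two kinds.

\begin{claim}\label{clm:concave}
The shortfall of an admissible combination is concave in $(w_1,\dots,w_n)$, with bounded gradient. There are constants $c_1\ge0$ and $c_2\ge\Omega$ such that $\partial_1\Delta=c_1$ when $w_1=0<w_2$, and $(c_1,c_2,0,\dots,0)$ is a supergradient when $w_1=w_2=0$.
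\end{claim}
\begin{proof}
For $\SPA$ we have $\Delta=w_2$. For $\Pool_j[T]$, formula~\eqref{eq:shortfall} has the form $w_{j+1}[G_1(w_1/w_{j+1})+G_2(w_2/w_{j+1})]$ with $G_i(0)=0$, and
\begin{equation}\label{eq:poolgrad}
\partial_1\Delta=\frac{j-1}{j}g(s_1),\qquad \partial_2\Delta=T(s_2)+\frac{g(s_2)}{j},\qquad s_i=\xb\Big(1-\frac{w_i}{w_{j+1}}\Big).
\end{equation}
If $f\ge0$, then $g$ and $T$ are nondecreasing. So $G_1,G_2$ are concave, and so are their perspectives.

For $\Pair$, put $m_k(t)=t^{k+2}/(w_3^kw_4)$. Formula~\eqref{eq:shortfall} gives
\begin{equation}\label{eq:pair}
\Delta=\frac{w_1}2+\Big(\Omega+\frac14\Big)w_2-\frac{m_\sigma(w_1)+m_\sigma(w_2)}{2(\sigma+2)}-\frac{m_0(w_2)}4-\sum_{k=1}^\sigma\frac{m_k(w_2)}{(k+1)(k+2)} .
\end{equation}
Each $m_k$ is convex in $(t,w_3,w_4)$. Indeed, $t^{k+2}/y^{k+1}$ is convex and decreasing in $y$, and $y=(w_3^kw_4)^{1/(k+1)}$ is concave.

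A reserve $r$ earns $r\mathbf 1\{v_1>r\}+(v_2-r)^+$. So the revenue of $\Res[Q]$ is a function of $v_1$ plus a function of $v_2$. Their slopes are $0$ below $q$, and are $(1+\xi)Q'(\xi)$ and $Q(\xi)$ at the value $q(1+\xi)$. Both slopes are nondecreasing.

The statements about $c_1,c_2$ can be read off these formulas when $w_3>0$. The resulting inequality $\Delta\le c_1w_1+c_2w_2$ is tight whenever $w_1=w_2=0$, which covers $w_3=0$ as well.
\end{proof}

We use this supergradient as the gradient when $w_1=w_2=0$. Draw the values from $F^*$ through independent uniform quantiles $U_1<\dots<U_n$. The \emph{marginal revenue} of quantile $u$ is
\[
\calE(u)=\sum_{i=1}^n\binom N{i-1}u^{i-1}x^{n-i}\;\E[\partial_i\Delta\mid U_i=u].
\]
Generate values from another distribution $F$ through the same quantiles. The ranks agree, so Claim~\ref{clm:concave} gives, for every admissible combination,
\begin{equation}\label{eq:tangent}
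\Rev_F-\Rev_{F^*}\ \ge\ n\int_0^1\calE(u)\,\big(v_F(u)-v_{F^*}(u)\big)\,du .
\end{equation}

\begin{claim}\label{clm:identities}
An admissible combination of weight $\Omega$ satisfies $\int_q^1\calE\,du/u=\Omega p^N$. If it has no reserve block, then also $n\int_q^1\calE\,du=\Omega p^N(p+nq)$.
\end{claim}
\begin{proof}
For $\Res[Q]$ we have $\calE=u\frac{d}{dx}(x^NQ)$, which gives the first identity. Without a reserve block $\Delta$ is homogeneous of degree one. So $\calE$ does not depend on $\low$, and we may take $\low=\frac12$, keeping $q$ fixed. Let $F$ in~\eqref{eq:tangent} range over the family~\eqref{eq:pareto}, with parameters $(\low,\epsilon)$. Then $\Rev_F$ is $\Omega$ times~\eqref{eq:myerson}. Both sides of~\eqref{eq:tangent} are differentiable and vanish at the base point, so their partial derivatives agree there. The derivative in $\epsilon$ gives the first identity, and the derivative in $\low$ gives the second.
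\end{proof}

\begin{claim}\label{clm:verify}
If an admissible combination has $\calE=\lambda/n$ on $(q,1)$, then it has weight $1$ and satisfies~\eqref{eq:main}.
\end{claim}
\begin{proof}
Claim~\ref{clm:identities} gives $\Omega=1$, and so $\Rev_{F^*}=V$ by Section~\ref{sec:game}. For $u<q$, Claim~\ref{clm:concave} gives
\[
\calE(u)=c_1x^N+c_2Nux^{N-1}.
\]
The function $\calE$ is continuous at $q$, by bounded convergence. Indeed, as $u\downarrow q$ the derivatives for ranks $1$ and $2$ tend to $c_1$ and $c_2$. For lower ranks, $w_1=w_2=0$ with probability tending to $1$.

It follows that $c_1p^N\le\lambda/n$, so $c_1\le1/L\le\frac12$. Also $c_2\ge1$ and $Nq\le\frac12$. Hence $d\calE/du=Nx^{N-2}[c_2(1-Nu)-c_1x]\ge0$ on $(0,q)$, and $\calE\le\lambda/n$ there. On that interval $v_F\le1=v_{F^*}$. So the right side of~\eqref{eq:tangent} is at least $\lambda\int_0^1(v_F-v_{F^*})\,du=\lambda(\E_F[v]-\mu)$.
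\end{proof}

\subsection{The Equation for the Auction}\label{sec:equation}

On $0<\xi<\xb$ we normalize the marginal revenue as
\[
\Phi(\xi)=\frac{\calE(u)}{ux^{N-1}}=\sum_{i=1}^n\binom N{i-1}\xi^{2-i}\,\E[\partial_i\Delta\mid U_i=u].
\]
This is linear in the auction, and we also use it for formal combinations with signed coefficients and signed profiles. For a vector $e=(e_1,\dots,e_N)$ put
\[
\langle e\rangle=\sum_{j=1}^N\binom Nj e_j\,\xi^{1-j},\qquad\text{and let}\qquad \calL=(1+\xi)D+N=x\frac d{dx}+N .
\]
By the binomial theorem,
\begin{equation}\label{eq:target}
\calE\equiv1\iff\Phi=\langle\mathbf 1\rangle+\xi .
\end{equation}
The block $\SPA$ has $\Phi=N$, so it contributes $1$ to $e_1$. The block $\Res[Q]$ has $\Phi=\calL Q$.

For the pools, fix a bidder at quantile $u$. A lower bidder has quantile $u+\eta x$, with $\eta$ uniform on $(0,1)$. Write the ratio of the fixed bidder's gap to the lower bidder's gap as $1-s/\xb$. Substituting gives
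\begin{equation}\label{eq:s}
s=\frac{\xi}{1+\theta\omega},\qquad\text{where }\theta=\frac1\eta-1 .
\end{equation}
A higher bidder has a quantile uniform on $(0,u)$. His gap exceeds $1-\delta$ times the fixed bidder's gap with probability
\begin{equation}\label{eq:rho}
\rho=\rho(\xi,s)=\frac{s-\delta\xi}{1+s+(1-\delta)\xi},\qquad\text{where }\delta=s/\xb .
\end{equation}
This function satisfies $s\,\partial_s\rho=\rho(1-\rho)$.

\begin{claim}\label{clm:pool}
The block $\Pool_j[T]$ has $\Phi=\Psi_j[T]+\binom Nj\int_0^{\xb}(\rho/\xi)^{j-1}dT(s)$, where
\begin{align}
\Psi_j[T]&=\frac{j-1}{j}\,\xi\,\E_1[g(s)]+N\,\E_2\big[T(s)+g(s)/j\big]\label{eq:psi1}\\
&=\calL\int_0^1\eta P_j(\eta)T(s)\,d\eta+\int_0^1P_j(\eta)T(s)\,d\eta .\label{eq:psi2}
\end{align}
In these two lines $s$ is given by~\eqref{eq:s}. The law of $\eta$ is $\mathrm{Beta}(j,n-j)$ under $\E_1$ and $\mathrm{Beta}(j-1,n-j)$ under $\E_2$, and $P_j(\eta)=(j-1)\binom Nj\eta^{j-2}(1-\eta)^{N-j}$.
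\end{claim}
\begin{proof}
By~\eqref{eq:poolgrad}, ranks $1$ and $2$ contribute~\eqref{eq:psi1}, which equals $\int P_j[(1+\eta\xi)g(s)+jT(s)]\,d\eta$. From~\eqref{eq:s},
\[
\eta\big[(1+\xi)D+(1-\eta)\partial_\eta\big]T(s)=(1+\eta\xi)g(s).
\]
Integrate by parts in $\eta$, using $\partial_\eta[\eta(1-\eta)P_j]=(j-1-N\eta)P_j$. This gives~\eqref{eq:psi2}.

For rank $j+1$, differentiating the perspectives gives
\[
\partial_{j+1}\Delta=\frac{j-1}{j}\int_{s_1}^{\xb}(1-\delta)\,dg+\int_{s_2}^{\xb}(1-\delta)\,d(T+g/j).
\]
Here $\Pr[s_1<s]=\rho^j$ and $\Pr[s_2<s]=\rho^j+j\rho^{j-1}(1-\rho)$. So the conditional expectation is
\[
\int(1-\delta)\rho^{j-1}dg+\int(1-\delta)\rho^{j-1}\big(\rho+j(1-\rho)\big)dT .
\]
By parts, the first integral is $\int\rho^{j-1}[\delta-(1-\delta)(j-1)(1-\rho)]\,dT$. The sum is $\int\rho^{j-1}dT$.
\end{proof}

\subsection{Candidate Equilibrium}\label{sec:candidate}

\noindent{\bf A reference profile.}
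Let $\beta$ have density $N(1-\beta)^{N-1}$ on $(0,1)$. Put $\kappa=1/(1+\beta\xi)$ and $\xi_\beta=(1-\beta)\kappa\xi$. Passing from $\xi$ to $\xi_\beta$ multiplies $x$ by $1-\beta$, so the equation $\calL Z=S$ is solved by
\begin{equation}\label{eq:inverse}
Z(\xi)=\tfrac1N\,\E[S(\xi_\beta)].
\end{equation}
For $S=\xi$ the solution is $Q_0=\sum_{k\ge1}x^k/(N+k)$. An integration by parts gives $DQ_0=\E[1-\kappa]$. Hence $Q_0$ is the profile generated by
\[
W=D^2Q_0=\E[\kappa(1-\kappa)]\asymp\frac{n\xi\log(2+\xi/n)}{(n+\xi)^2},
\]
where $\asymp$ hides absolute constants. Since $D\kappa=-\kappa(1-\kappa)$, we have $|DW|\le W$, and $D^2W$ is bounded. Moreover
\begin{equation}\label{eq:Q0}
(1+\xi)Q_0'=\sum_{k\ge0}\frac{Nx^k}{(N+k)(N+k+1)},\qquad Q_0(\xb)=p^{-N}\Big(L-\sum_{k=1}^N\frac{p^k}k\Big)=L+O(\log n).
\end{equation}
In particular $\Res[Q_0]$ is admissible.

\medskip\noindent{\bf A fixed part and an adjustable part.}
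Let $a\ge20$ be an integer, to be chosen later. Below, $C$ and $O(\cdot)$ refer to absolute constants, while $C_a$ and $O_a(\cdot)$ may depend on $a$. Fix a smooth $\chi:(0,\infty)\to(0,1]$ that equals $1$ outside a compact interval and satisfies
\[
\Big|t\frac{d\chi}{dt}\Big|\le\chi,\qquad \int_0^\infty\chi(t)\frac{\log(2+t)}{(1+t)^2}\,dt\le a^{-2}.
\]
For example, $-\log\chi$ can be a sufficiently high smoothed tent in the variable $\log t$.

Put $W_1=\chi(\xi/n)W$. Then $|DW_1|\le2W_1$ and $W\le C_aW_1$. Let $T_1$ be generated by $W_1$, and let $\Gamma=Q_0-T_1$. The profile $\Gamma$ is generated by $W-W_1\ge0$, which is supported in $[n/C_a,C_an]$. If $T$ is generated by some $f$ with $|f|\le W_1$, then
\begin{equation}\label{eq:Tbounds}
|f|+|g|\le\frac{C\xi}{n+\xi},\qquad |g|\le\frac C{a^2},\qquad |T(\xb)|\le C+\frac{CL}{a^2}.
\end{equation}

For $N\ge a$, define $\pi_j=\frac a{j-1}\binom ja\big/\binom Na$ for $a\le j\le N$, and $\pi_j=0$ for $j<a$. Then $0\le\pi_j\le2a/n$ and $\sum_j\pi_jP_j(\eta)=a\eta^{a-2}$. Our candidates are
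\begin{equation}\label{eq:candidate}
M(f,\alpha)=\sum_{j=a}^N\pi_j\Pool_j[T]+\frac1n\sum_{j=3}^N\alpha_j\Pool_j[\Gamma]+\frac{\alpha_2}n\Pair .
\end{equation}
The unknowns are the generator $f$ of $T$ and the vector $\alpha=(\alpha_2,\dots,\alpha_N)$. We write $\bar\alpha=\frac1n\sum_{j\ge3}\alpha_j$.

\medskip\noindent{\bf Error terms.}
Let $S$ be continuous on $[0,\xb)$ with $S(0)=0$. We say that it has \emph{type I} or \emph{type II} and \emph{size} $\varepsilon$ if the derivatives below are continuous on $(0,\xb)$ and satisfy, respectively,
\[
\text{(I)}\quad |DS|+|D^2S|+\omega|D^3S|\le\varepsilon\,\frac{n\xi}{n+\xi};\qquad\qquad
\text{(II)}\quad |S''|\le\varepsilon\,\frac n{(n+\xi)^2\sqrt w}.
\]
An \emph{error of size $\varepsilon$} is the sum of one function of each type. The decompositions in the next four claims are all given by formulas that are linear in the data. The first three claims hold for every $n\ge4$, under~\eqref{eq:standing}.

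\begin{claim}\label{clm:inverse}
If $S$ has either type and size $\varepsilon$, then $S=c\xi+\calL Z$ for a constant $c$ and a function $Z\in C^3(0,\xb)$ with $Z(0^+)=0$ and
\[
|D^2Z|+\omega|D^3Z|\le C\varepsilon W .
\]
For type II we also have $|S'-c|\le C\varepsilon n/(n+\xi)$ and $|Z^{(i)}|\le C\varepsilon/(n+\xi)^i$ for $i=1,2$.
\end{claim}

\begin{claim}\label{clm:fixed}
If all $|\alpha_j|\le1$, then $\frac1n\sum_{j\ge3}\alpha_j\Pool_j[\Gamma]$ has $\Phi=\langle e\rangle+\bar\alpha\calL\Gamma+S$. Here $S$ has type II and size $C_a(\log n)/n$, and $e_j=\mathbf 1\{j\ge3\}\,\alpha_j\Gamma(\xb)/n+O_a(1/n)$.
\end{claim}

\begin{claim}\label{clm:pair}
The block $\Pair$ has $\Phi=\langle e\rangle+S$, where $e_2=L+O(\log n)$, the other $e_j$ are $O(1)$, and $S$ is an error of size $C\sqrt n$. Moreover $S$ has type II with a size that depends only on $n$.
\end{claim}

Define $\calA T=\int_0^1a\eta^{a-1}T(s)\,d\eta$, with $s$ as in~\eqref{eq:s}, and let $\Pi=D^2+\frac\omega aD^3$. The operator $\calA$ is an averaging with a nearly exponential kernel, and $\Pi$ nearly recovers $f$ from it.

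\begin{claim}\label{clm:adjust}
Let $n$ be large in terms of $a$, and let $|f|\le W_1$. Then $\sum_j\pi_j\Pool_j[T]$ has $\Phi=\langle e\rangle+\calL\calA T+S$, where $S$ is an error of size $C_a/n$ and $e_j=\pi_jT(\xb)+O_a(1/n)$. Moreover $\calA T\in C^3(0,\xb)$, the function $D^2\calA T$ is bounded, and
\[
|\Pi\calA T-f|\le\frac Ca\,W_1 .
\]
\end{claim}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\noindent{\bf Step 1: a linear system with a positive solution.}
Consider the Banach space of pairs $(f,\alpha)$, with $f$ continuous on $(0,\xb)$, under the norm $\max\{\sup|f|/W_1,\ \max_j|\alpha_j|\}$. Recall that $\calL\Gamma=\xi-\calL T_1$. By Claims~\ref{clm:inverse}--\ref{clm:adjust}, the candidate~\eqref{eq:candidate} has
\begin{equation}\label{eq:decomp}
\Phi=\langle e\rangle+c\,\xi+\calL Y,\qquad Y=\calA T-\bar\alpha T_1+Z,
\end{equation}
where $e$, $c$ and $Z$ are linear in $(f,\alpha)$. On the unit ball we have $|D^2Z|+\omega|D^3Z|\le C_an^{-1/2}W_1$ and $|e_1|\le C_a/n$.

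Next, $|\Pi T_1-W_1|\le2W_1/a$. By~\eqref{eq:Q0} and~\eqref{eq:Tbounds}, both $n\pi_jT(\xb)/L$ and $\Gamma(\xb)/L-1$ are $O(1/a)+o(1)$. Here $o(1)$ tends to $0$ as $n\to\infty$ with $a$ fixed, uniformly in $L\ge n/2$. So on the unit ball
\[
\big|\Pi Y-(f-\bar\alpha W_1)\big|\le\Big(\frac Ca+o(1)\Big)W_1,\qquad \Big|\frac nLe_j-\alpha_j\Big|\le\frac Ca+o(1)\quad(2\le j\le N).
\]
Thus the linear map $K(f,\alpha)=\big(\Pi Y,(\frac nLe_j)_{j\ge2}\big)$ is within $C/a+o(1)$, in operator norm, of the map $K_0(f,\alpha)=(f-\bar\alpha W_1,\alpha)$. The inverse of $K_0$ has norm at most $2$.

Choose $a$, and then $n_0$, so that $\|K-K_0\|\le\frac1{10}$ for all $n\ge n_0$. The Neumann series
\[
(f,\alpha)=\sum_{i\ge0}\big(I-K_0^{-1}K\big)^iK_0^{-1}(0,\mathbf 1)
\]
converges and solves $K(f,\alpha)=(0,\mathbf 1)$. Its sum is within $\frac14$ of $K_0^{-1}(0,\mathbf 1)=(\frac{n-3}nW_1,\mathbf 1)$. Hence $f>0$ and all $\alpha_j>0$, so $M(f,\alpha)$ is admissible.

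\medskip\noindent{\bf Step 2: the marginal revenue.}
The equation $\Pi Y=0$ says that $y=D^2Y$ satisfies $Dy=-(a/\omega)y$. Every nonzero solution is unbounded as $\xi\to0$, while $y$ is bounded. So $D^2Y=0$. Since $Y(0^+)=0$, we get $Y=0$.

We also have $e_j=L/n$ for all $j\ge2$. Add $\SPA$ with weight $L/n-e_1$, which is positive for large $n$, and multiply everything by $\lambda/L$. By~\eqref{eq:target} and~\eqref{eq:decomp}, the result is an admissible pooling scheme $M_0$ with
\[
\calE(u)=\frac\lambda n-c^*x^N\qquad\text{on }(q,1),
\]
for some constant $c^*$. The scheme depends only on $n$ and $q$.

\medskip\noindent{\bf Step 3: the last constant.}
Let $\Omega$ be the weight of $M_0$. Since $\int_q^1x^Ndu/u=p^NQ_0(\xb)$, Claim~\ref{clm:identities} gives
\[
\Omega=1-c^*Q_0(\xb),\qquad \frac nL-c^*=\Omega\Big(1+\frac{nq}p\Big).
\]
Eliminating $\Omega$,
\[
c^*\Big[Q_0(\xb)\Big(1+\frac{nq}p\Big)-1\Big]=n\Big[\frac1n-\Big(\frac1L-\frac1{e^L-1}\Big)\Big].
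\]
The bracket on the left is positive for large $n$, by~\eqref{eq:Q0}. If $\mu\ge\mu_n$, then $L=L_n$ and so $c^*=0$. In this case we take $M^*=M_0$, which does not depend on $\mu$. If $\mu<\mu_n$, then $L>L_n$ and so $c^*>0$. In this case $\low=0$, and we take $M^*=M_0+c^*\Res[Q_0]$, which adds $c^*x^N$ to $\calE$.

In both cases $M^*$ is admissible and has $\calE=\lambda/n$ on $(q,1)$. Claim~\ref{clm:verify} completes the proof. \qed

\section{Extensions and Consequences}

\subsection{Few Bidders and a Small Mean}

\begin{theorem}\label{thm:few}
There is an absolute constant $\mu_0>0$ such that for all $n\ge4$ and $\mu\le\mu_0$, some mixture of a pooling scheme and a second-price auction with a random reserve satisfies~\eqref{eq:main}. It forms an equilibrium with $F^*$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} only finitely many $n$ remain. So fix $n$, let all constants depend on it, and let $\mu\to0$. Then $\low=0$ and $L\to\infty$.

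Define $\Gamma$ with $a=20$, and omit the first sum in~\eqref{eq:candidate}. The ratio $\Gamma(\xb)/L$ has a positive limit. By Claims~\ref{clm:fixed} and~\ref{clm:pair}, the map $\alpha\mapsto(\frac nLe_j)_{j\ge2}$ therefore tends to a positive diagonal matrix. So for large $L$ there is a positive $\alpha=O(1)$ with $e_j=L/n$ for all $j\ge2$. Add $\SPA$ with weight $L/n-e_1>0$. We obtain an admissible scheme with
\[
\Phi=\tfrac Ln\langle\mathbf 1\rangle+S,
\]
where $S$ has type II and size $O(1)$. The term $\bar\alpha\calL\Gamma$ is included in $S$, as its second derivative is $O((1+\xi)^{-2})$.

Write $S=c\xi+\calL Z$ as in Claim~\ref{clm:inverse}. The bound on $S'-c$ gives $\Phi(\xb^-)=c\xb+O(L)$. As in the proof of Claim~\ref{clm:verify}, we also have $\Phi(\xb^-)=c_1\xb+Nc_2$, where $c_1=O(1)$ and $c_2=O(L)$ by~\eqref{eq:poolgrad} and~\eqref{eq:pair}. Hence $c=O(1)$.

Let $Q=(L/n-c)Q_0-Z$. Adding $\Res[Q]$ makes $\Phi=\frac Ln(\langle\mathbf 1\rangle+\xi)$. To check admissibility, note that~\eqref{eq:Q0} gives $Q_0'(0)=1/n$ and $((1+\xi)Q_0')'\asymp W/\xi$. On the other hand $Z'(0)=O(1)$ and $((1+\xi)Z')'=Z''+D^2Z/\xi=O(W/\xi)$. So $\Res[Q]$ is admissible once $L$ is large. Multiply by $\lambda/L$ and apply Claim~\ref{clm:verify}.
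\end{proof}

In the rest of this section, $(n,\mu)$ is covered by Theorem~\ref{thm:main} or Theorem~\ref{thm:few}.

\subsection{Common Shocks}

\begin{corollary}\label{cor:shock}
Suppose nature may choose any mixture of i.i.d.\ distributions on $[0,1]^n$ under which a bidder's overall expected value is at least $\mu$. Then $(M^*,F^*)$ is still an equilibrium, with value $V$.
\end{corollary}
\begin{proof}
Average~\eqref{eq:main} over the mixture, and use $\lambda>0$.
\end{proof}

\subsection{Lotteries Are Necessary}

\begin{theorem}\label{thm:necessary}
No truthful auction that sells only to highest bidders has guarantee $V$. Under $F^*$, every truthful auction with guarantee $V$ sells to a highest bidder with probability $O(\log^2n/n)$.
\end{theorem}
\begin{proof}
Let $M$ have guarantee $V$. By relabeling the bidders at random we may assume it is symmetric. It is optimal against $F^*$. So almost surely it maximizes virtual welfare and leaves no utility to the lowest types.

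Let $X(v)$ and $U(v)$ be a bidder's interim allocation and utility under $F^*$, so that $dU/dv=X$. Let $R(v)$ be the expected total revenue given that his value is $v$. Myerson's identity applies to each other bidder conditionally on $v$. Hence $R(1)=1-U(1)$, and for almost every $v<1$ in the support,
\[
R(v)=(v-\low)X(v)-U(v)+1-(1-\low)p^N .
\]
Now $F^*$ minimizes the revenue of $M$ over $\calF$. Perturb it to $(1+t\psi)\,dF^*$, where $\psi$ is bounded and orthogonal to $1$ and $v$. The derivative at $t=0$ vanishes for every such $\psi$, so $R$ is affine $F^*$-almost everywhere.

On the continuous part of the support this means that $(v-\low)\,dX/dv$ is constant. In terms of quantiles, $X=b+c\log(1/u)$ on $(q,1)$, with $b,c\ge0$. Matching the affine function at the atom gives $b+cL=p^N$.

If only highest bidders can win, then $X\le(1-u)^N$. This forces $b=c=0$, a contradiction. In general $nb\le1$ and $c\le1/L$. For any $t\in(0,1)$, a highest bidder wins with probability at most
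\[
(1-t)^n+n\int_0^tX\,du\ \le\ (1-t)^n+nq+t+\frac nL\,t\Big(1+\log\frac1t\Big).
\]
Take $t=(\log n)/n$, and recall that $L\ge n/2$ for large $n$.
\end{proof}

\section{Discussion}

With one or two bidders, a seller who knows only the mean protects herself with a random reserve. With many bidders, unless the mean is exponentially small, she protects herself by always selling and randomizing who wins. In both cases her guarantee equals the worst-case revenue of a seller who knows the distribution. In the terminology of~\cite{BCTYZ}, robust DIC--BIC equivalence holds under a mean constraint in all the cases we cover.

\paragraph{Small markets.}
Claim~\ref{clm:verify} is not asymptotic in nature. We used a large $n$, or a small $\mu$, mainly to show that the linear equation has an admissible solution.

\begin{open}
Is the max-min value equal to $V$ also when $4\le n<n_0$ and $\mu>\mu_0$? Can it be attained there by an auction with convex revenue?
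\end{open}

\paragraph{Other ambiguity sets.}
Convexity in the sorted bids is useful whenever nature's constraints are convex in the quantile function, as with an upper bound on the variance. It does rely on the bidders sharing one quantile function.

\begin{open}
Can the seller still guarantee $V$ if the values are independent with mean $\mu$, but not identically distributed?
\end{open}

\appendix
\section{Missing Proofs from Section~\ref{sec:many}}\label{app}

\subsection{Proof of Claim~\ref{clm:inverse}}

Let $\varepsilon=1$. We first show that
\begin{equation}\label{eq:star}
\E\Big[\kappa\,\frac{\xi_\beta}{n+\xi_\beta}\,w(\xi_\beta)^{-1/2}\Big]\le CW(\xi).
\end{equation}
For $\xi\le n$ the left side is at most $2\xi/n$. For $\xi\ge n$, use $w(\xi_\beta)\ge1-\kappa$ to bound it by $\E[(\beta\xi(1+\beta\xi))^{-1/2}]$. The density of $\beta$ is at most $n$. Splitting at $\beta=1/n$ gives the bound $C\frac n\xi\log(2+\xi/n)$, which proves~\eqref{eq:star}.

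Since $D\log\xi_\beta=\kappa$ and $D\kappa=-\kappa(1-\kappa)$, we have for $1\le i\le3$
\begin{equation}\label{eq:chain}
|D^i[S(\xi_\beta)]|\le C\kappa\sum_{k=1}^i|(D^kS)(\xi_\beta)| .
\end{equation}

\emph{Type I.} Take $c=0$ and define $Z$ by~\eqref{eq:inverse}. The claim follows from~\eqref{eq:star}, \eqref{eq:chain} and $\omega(\xi)\le\omega(\xi_\beta)$.

\emph{Type II.} Take $c=S'(\xb^-)$. Integrating $S''$ gives $|S'-c|\le Cn/(n+\xi)$. Replace $S$ by $S-c\xi$ and define $Z$ by~\eqref{eq:inverse}. Now $|DS|+\sqrt w\,|D^2S|\le Cn\xi/(n+\xi)$. So $|DZ|\le C\xi/(n+\xi)$, and $|D^2Z|\le CW$ by~\eqref{eq:star}.

These two bounds give $|Z''|\le C/(n+\xi)^2$ for $\xi\ge n$. For $\xi\le n$ the same bound follows from $NZ''=\E[S''(\xi_\beta)\xi_\beta'^2+S'(\xi_\beta)\xi_\beta'']$, since $|\xi_\beta'|\le1$ and $|\xi_\beta''|\le2\beta$. Finally, differentiating $\calL Z=S$ twice gives
\[
\xi^2S''=(1+\xi)D^3Z+(\xi-1)D^2Z+N\xi^2Z''.
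\]
Hence $\omega|D^3Z|\le wx^2(|S''|+N|Z''|)+|D^2Z|$. This is at most $CW$, because $x^2\le\xi$. \qed

\subsection{Two Tools}

\noindent{\bf Derivatives of the markup.}
Let $s$ be as in~\eqref{eq:s}, and put $h=\theta u/(1+\theta\omega)$. From $Du=-ux$ and $D\omega=-ux/p$ we get
\begin{equation}\label{eq:J}
J:=D\log s=1+\frac{xh}p,\qquad DJ=(J-1)(J-2x),\qquad h\le\min\Big\{\theta u,\frac1w\Big\}.
\end{equation}
In particular $h\le(\theta u)^tw^{t-1}$ for every $t\in[0,1]$. The bound $h\le1/w$ justifies differentiating under the expectations below.

\medskip\noindent{\bf The contribution of the price setters.}
Fix $s\in(0,\xb)$ and a polynomial $\calP(y)=\sum_{j=2}^Nd_j\binom Njy^{j-1}$, and put $d_1=0$. The rational function $A(z)=\calP(\rho(z,s)/z)$ vanishes at infinity. Its only poles are $0$ and $-(1+s)/(1-\delta)$. Write
\[
A=\langle e(s)\rangle+A_+,
\]
where $A_+$ is analytic at $0$ and $A_+(0)=0$.

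\begin{claim}\label{clm:anchor}
The following hold for $\xi\ge0$ and $1\le j\le N$.
\begin{enumerate}
\item If all $|d_j|\le1$ and $s\ge n/C_a$, then $|e_j(s)-d_j|\le C_an/s$ and $|A_+''(\xi)|\le\dfrac{C_an^2}{s(\xi+s)^2}$.
\item If $d_j=\pi_j$ and $n\ge2a$, then $|e_j(s)|\le C_a/n$ and $|A_+''(\xi)|\le\dfrac{C_a}{(n+s)(1+\xi+s)^2}$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $\ell=\max\{1,s\}/2$. Apply Cauchy's formula for $A_+''$ on the line $\re z=-\ell$. We may replace $A_+$ by $A$ in the integral, because $\langle e(s)\rangle$ is analytic and bounded to the left of the line. Hence
\begin{equation}\label{eq:cauchy}
|A_+''(\xi)|\le\frac C{(\xi+\ell)^2}\sup_{\re z=-\ell}|A(z)| .
\end{equation}
Put $y=\rho(z,s)/z$ and $z^+=s+(1-\delta)z$. Then
\[
y=\frac{s/z-\delta}{1+z^+},\qquad 1+y=\frac{1+z}z\cdot\frac{z^+}{1+z^+}.
\]
On the line we have $|y|\le3/\ell$. On the whole strip $-\ell\le\re z\le-\frac12$ we have $\re z^+\ge-\frac12$, and so $|1+y|\le1$.

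\emph{Part 1.} We have $|\calP(y)|\le N^2|y|e^{N|y|}$, so~\eqref{eq:cauchy} gives the bound on $A_+''$. The Taylor coefficients of $\rho(\cdot,s)$ at $0$ are bounded in absolute value by those of $(1-\xi/s)^{-1}$. So for $k\ge1$, the term of $\calP$ with index $j+k$ contributes to $e_j(s)$ at most
\[
\frac{\binom N{j+k}}{\binom Nj}\binom{j+2k-2}ks^{-k}\le\frac{(N/s)^k}{k!}\prod_{i=1}^k\frac{j+k+i}{j+i}\le\frac{(4N/s)^k}{k!}.
\]
These bounds sum to at most $C_an/s$. The term with index $j$ contributes $d_j(\frac s{1+s})^{j-1}=d_j+O(n/s)$.

\emph{Part 2.} Here $\calP(y)=a\int_0^yt^{a-2}(1+t)^{N-a}dt$. On the disc $|1+y|\le1$ this is at most $C_a|y|$ in absolute value. It is also at most $C_a/n$, as one sees by expanding $t^{a-2}$ in powers of $1+t$ and integrating. So $|A|\le C_a/(n+s)$ on the line, and~\eqref{eq:cauchy} gives the bound on $A_+''$.

In the variable $x=z/(1+z)$, the line $\re z=-\frac12$ is the unit circle. On it $|A|\le C_a/n$, and the only pole inside is $x=0$. So all Laurent coefficients of $A$ in $x$ are at most $C_a/n$ in absolute value. Positive powers of $x$ contribute only to $A_+$. For the other powers, $x^{-k}=\sum_j\binom k{j-1}\xi^{1-j}$ and $\sum_{k=0}^{N-1}\binom k{j-1}=\binom Nj$. Thus $e_j(s)$ is an average of Laurent coefficients.
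\end{proof}

\subsection{Proof of Claim~\ref{clm:fixed}}

We use Claim~\ref{clm:pool}. For the price setters, integrate part 1 of Claim~\ref{clm:anchor} against $d\Gamma/n$. This measure is supported on $s\ge n/C_a$ and is at most $ds/(ns)$. We obtain the stated values of $e_j$, and a remainder of type II and size $C_a/n$.

It remains to show that $\Psi_j[\Gamma]-\calL\Gamma$ has type II and size $C_a/j$ for $j\ge3$. Since $s\le\xi$, this function vanishes for $\xi\le n/C_a$. So assume $\xi\ge n/C_a$, and let $\gamma=D\Gamma$.

If $s$ is replaced by $\xi$ in~\eqref{eq:psi1}, the function becomes $\big(\frac{N-\xi}j-1\big)\gamma(\xi)$. Its second derivative is supported in $[n/C_a,C_an]$ and is at most $C_an/(j\xi^2)$ in absolute value.

We now bound the effect of this replacement. For $G\in\{\Gamma,\gamma\}$, the functions $DG,D^2G,D^3G$ are bounded by $C_a$. Also $\min\{1,\log(\xi/s)\}\le2h$. So~\eqref{eq:J} gives
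\[
\big|D^i[G(s)-G(\xi)]\big|\le C_a(h+h^2)\qquad(i=1,2).
\]
The effect on the second derivative of~\eqref{eq:psi1} is therefore at most
\[
\frac{C_a}\xi\,\E_1[h+h^2]+\frac{C_an}{\xi^2}\,\E_2[h+h^2].
\]
We have $h+h^2\le\theta u+(\theta u)^{3/2}w^{-1/2}$. For $j\ge3$, both Beta laws satisfy $\E[\eta^{-3/2}]\le C(n/j)^{3/2}$. Since $nu\le C_a$, both expectations above are at most $C_anu/(j\sqrt w)$. The total is at most $C_an/(j\xi^2\sqrt w)$, as required. \qed

\subsection{Proof of Claim~\ref{clm:adjust}}

For the price setters, integrate Claim~\ref{clm:anchor} against $dT$, noting that $|dT|\le C\,ds/(n+s)$ by~\eqref{eq:Tbounds}. We have $|e_j(s)-\pi_j|\le C_a/(n+s)$, by part 2 for $s\le n$ and by part 1 for $s\ge n$. This gives the stated values of $e_j$. The remainder has type II and size $C_a/n$, because
\[
\int_0^\infty\frac{ds}{(n+s)^2(1+\xi+s)^2}\le\frac C{(n+\xi)^2}.
\]

Let $\E$ now refer to the density $a(1+\theta)^{-a-1}$ on $\theta>0$. By~\eqref{eq:psi2},
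\[
\sum_j\pi_j\Psi_j[T]=\calL\calA T+\calB T,\qquad \calA T=\E[T(s)],\qquad \calB T=\E[(1+\theta)T(s)].
\]
We have $D[T(s)]=g(s)J$ and $D^2[T(s)]=f(s)J^2+g(s)DJ$. By~\eqref{eq:J},
\begin{equation}\label{eq:Jbounds}
0\le J-1\le2\theta u,\qquad |\partial_\theta J|\le2,\qquad |DJ|+|D^2J|\le C\theta(1+\theta)^2u .
\end{equation}
Since $a\ge20$, we also have $\E[(\theta+1/a)(1+\theta)^8]\le C/a$.

\emph{The main term.} From~\eqref{eq:s}, $\omega D[f(s)]=-J(1+\theta\omega)\,\partial_\theta[f(s)]$. Put $H=J^3(1+\theta\omega)$ and integrate by parts in $\theta$. This gives
\begin{equation}\label{eq:parts}
\Big(1+\frac\omega aD\Big)\E[f(s)J^2]=f(\xi)+\E\Big[f(s)\Big(J^2-\frac{(a+1)H}{a(1+\theta)}+\frac{\partial_\theta H+\omega D(J^2)}a\Big)\Big].
\end{equation}
The right side contains no derivative of $f$. By approximation, $\E[f(s)J^2]$ is $C^1$ and~\eqref{eq:parts} holds for every continuous $f$ with $|f|\le W_1$.

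The inner bracket is at most $C(\theta+1/a)(1+\theta)^4$ in absolute value. Since $|DW_1|\le2W_1$, we have $|f(s)|\le(1+\theta)^2W_1(\xi)$. So the expectation on the right of~\eqref{eq:parts} is at most $CW_1/a$ in absolute value.

\emph{The other term.} By~\eqref{eq:Tbounds} and~\eqref{eq:Jbounds},
\[
\Big|\Big(1+\frac\omega aD\Big)\E[g(s)DJ]\Big|\le\frac Ca\cdot\frac{u\xi}{n+\xi}\le\frac Ca\Big(u+\frac1n\Big)W .
\]
For large $n$ we have $u+1/n\le2\chi(\xi/n)$. Indeed, either $\chi(\xi/n)=1$, or $u\le C_a/n$ and $\chi\ge1/C_a$. So this term is also at most $CW_1/a$. This proves the statements about $\calA T$.

Finally, repeat the computation with the extra factor $1+\theta$, now using only the bound $|f(s)|+|g(s)|\le C\xi/(n+\xi)$. It gives
\[
|D\calB T|+|D^2\calB T|+\omega|D^3\calB T|\le\frac{C_a\xi}{n+\xi}.
\]
So $\calB T$ has type I and size $C_a/n$. \qed

\subsection{Proof of Claim~\ref{clm:pair}}

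Put $R=n^{3/2}$, so that $\sigma\asymp\xb/R$. We differentiate~\eqref{eq:pair} rank by rank. We will use~\eqref{eq:standing} and the inequality $u^2\le n^2/(n+\xi)^2$.

\medskip\noindent{\bf Ranks 1 and 2.}
For $i=3,4$, let $r_i=1-\delta_i$ be the fixed bidder's gap divided by $w_i$. Let $\eta_i,\theta_i,h_i$ be the corresponding quantities from~\eqref{eq:s} and~\eqref{eq:J}. Then
\[
\partial_1\Delta=\tfrac12-\tfrac12r_4r_3^\sigma,\qquad \partial_2\Delta=\psi(1)-r_4\psi(r_3),\qquad \psi(r)=\frac{1+r^\sigma}2+\sum_{k=1}^\sigma\frac{r^k}{k+1}.
\]
For rank $2$, the pair $\eta_3<\eta_4$ consists of the two smallest of $N-1$ uniform variables. Let $\E$ refer to this law. For rank $1$ the density is multiplied by $N\eta_3$. So the two ranks contribute
\begin{equation}\label{eq:toptwo}
\frac\xi2+N\psi(1)-N\,\E[r_4\psi(r_3)]-\frac N2\,\E[\xi\eta_3r_4r_3^\sigma],
\end{equation}
which vanishes at $\xi=0$. We show that it has type II and size $C\sqrt n$.

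By~\eqref{eq:s} and~\eqref{eq:J}, we have $h_4\le h_3$ and
\[
\frac{\delta_i}\xi\le\frac1{\xb},\qquad |\delta_i'|\le C\frac{\delta_i}\xi(1+h_i),\qquad |\delta_i''|\le C\frac{\delta_i}\xi\,uh_i(u+h_i),\qquad r_4\le w(1+h_4).
\]
The last bound gives $r_4h_3\le1+h_4$. Let $\Lambda=\min\{\sigma,1/\delta_3\}$, so that $\Lambda\delta_3/\xi\le C/(R+\xi)$. At $r_3$, the function $\psi$ and its first two derivatives are at most $CL$, $C\Lambda$ and $C\Lambda^2$. With $Y=(1+h_3)(1+h_4)$, the product rule gives
\begin{equation}\label{eq:product}
\big|(r_4\psi(r_3))''\big|\le\frac{CL}{\xb}\,uh_4(u+h_4)+\frac{CuY}{R+\xi}.
\end{equation}

The density of $(n\eta_3,n\eta_4)$ is at most $Ce^{-t_4/5}$ on $0<t_3<t_4$. Therefore
\[
\E[h_4(u+h_4)]\le\frac{CRu}{\sqrt w},\qquad \E[(1+n\eta_3)Y]\le\frac C{\sqrt w}.
\]
For the first bound use $h_4^2\le(\theta_4u)^{3/2}w^{-1/2}$. For the second, $Y\le9$ if $w\ge\frac12$. Otherwise $nu\le1$, and $h_i\le(n\eta_i)^{-3/4}w^{-1/4}$. So $N$ times the expectation of~\eqref{eq:product} is at most
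\[
\frac{Cnu}{(R+\xi)\sqrt w}\le C\sqrt n\cdot\frac n{(n+\xi)^2\sqrt w}.
\]

For the last term of~\eqref{eq:toptwo}, the $i$-th derivative of $r^\sigma$ at $r_3$ is at most $C\Lambda^i/(1+\sigma\delta_3)$, for $i=0,1,2$. The same use of the product rule gives
\[
\big|(\xi\eta_3r_4r_3^\sigma)''\big|\le\frac{CY}{R+\xi}\cdot\frac{\eta_3}{1+\sigma\delta_3}.
\]
For $\xi\le n$, the expectation times $N$ is at most $C/R$. For $\xi\ge n$, equation~\eqref{eq:s} gives
\[
\frac{\eta_3}{\sigma\delta_3}\le\frac{R(\eta_3+u)}\xi\le\frac{\sqrt n\,(1+n\eta_3)}\xi,
\]
so the expectation times $N$ is at most $Cn^{3/2}/(\xi^2\sqrt w)$. Both bounds are as required.

\medskip\noindent{\bf Rank 3.}
With $y_i=w_i/w_3$,
\[
\partial_3\Delta=\frac{w_3}{w_4}\Big[\frac{\sigma(y_1^{\sigma+2}+y_2^{\sigma+2})}{2(\sigma+2)}+\sum_{k=1}^\sigma\frac{k\,y_2^{k+2}}{(k+1)(k+2)}\Big].
\]
The two factors are conditionally independent. We have $\Pr[y_1>1-\delta]=\rho^2$ and $\Pr[y_2>1-\delta]=2\rho-\rho^2=\rho+s\,\partial_s\rho$. After an integration by parts, the expectation of the bracket is
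\[
G(\xi)=\int\rho(\xi,s)\,\nu(ds),\qquad \nu(ds)=\sum_{k=1}^\sigma(1-\delta)^k\,d\delta\le\frac{C\,ds}{R+s}.
\]
So rank $3$ contributes
\begin{equation}\label{eq:rank3}
\binom N2\left[\frac{G(0)}\xi+\frac{G(\xi)-G(0)}\xi-\frac{G(\xi)}{\xb}\,\E\frac1{1+\theta\omega}\right],
\end{equation}
where now $\eta$ is the smallest of $N-2$ uniform variables. The first term contributes $G(0)=\log\sigma+O(1)=L+O(\log n)$ to $e_2$.

For the second term, put $\tau=(1+s)/(1-\delta)$. Then
\[
\frac{\rho(\xi,s)-\rho(0,s)}\xi=\frac{s+\delta}{(1+s)^2}\Big(\frac\xi{\tau+\xi}-1\Big),\qquad \binom N2\int\frac{s+\delta}{(1+s)^2}\,\nu(ds)\le\frac{Cn^2\log n}R\le Cn .
\]
So the constant part contributes $O(1)$ to $e_1$. We split the rest at $s=n$.
\begin{itemize}
\item For $s\le n$ we have $\tau\le4n$, and $\xi/(\tau+\xi)$ has type I and size $C/(1+s)$. These $s$ give type I and size at most $Cn^2\int\frac{ds}{R(1+s)^2}\le C\sqrt n$.
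\item For $s\ge n$, the second derivative of $\xi/(\tau+\xi)$ is at most $2/(n+\xi)^2$ in absolute value. These $s$ give type II and size $C$.
\end{itemize}
The first item is the only type I term in this proof. Its second derivative is at most $Cnu^2$ in absolute value, which gives the last sentence of the claim.

For the third term of~\eqref{eq:rank3}, formula~\eqref{eq:rho} gives $\rho\le w$, $|\rho'|\le u$ and $|\rho''|\le2u^2$. The total mass of $\nu$ is at most $CL$. The first two derivatives of $1/(1+\theta\omega)$ are bounded by $Cuh$ and $Cu^2(h+h^2)$. Moreover $wh\le1$ and $\E[h]\le C\sqrt{n/w}$. So the second derivative of this term is at most $Cn^{5/2}Lu^2/(\xb\sqrt w)$ in absolute value. The term is thus a constant $O(1)$ plus a function of type II and size $C$.

\medskip\noindent{\bf Rank 4.}
By~\eqref{eq:pair}, $\partial_4\Delta$ is a function of $(w_1,w_2,w_3)/w_4$ that is bounded by $C$ and is $CL$-Lipschitz. Let $\Theta$ be its value at $(1,1,1)$, and write its conditional expectation as $\Theta+G_4(\xi)$. The three ratios are sorted independent copies of $1-\delta$. By~\eqref{eq:rho}, $\delta$ has an atom of mass $(1+\xi)/(1+\xb)$ at $1$ and the density
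\[
\frac{(1+\xi)(\xb-\xi)}{\big((1-\delta)(1+\xi)+\delta(1+\xb)\big)^2}\qquad\text{on }(0,1).
\]
Replace $\xi$ here by a complex $z$ with $|z-\xi|\le(1+\xi)/2$. The resulting complex measure has total mass $1$, and its density is at most $C(1+\xi)\xb/(1+\xi+\delta\xb)^2$ in absolute value. So its total variation is at most $C$, and its first absolute moment is at most $CL(1+\xi)/\xb$. Thus $G_4$ is analytic on this disc and bounded there by $CL^2(1+\xi)/\xb$. Cauchy's estimates give
\[
|G_4^{(i)}(\xi)|\le\frac{CL^2}{\xb}(1+\xi)^{1-i}\qquad(0\le i\le4).
\]
By Taylor's formula, rank $4$ contributes
\[
\binom N3\Big[\frac{\Theta+G_4(0)}{\xi^2}+\frac{G_4'(0)}\xi+\int_0^1(1-t)\,G_4''(t\xi)\,dt\Big].
\]
This adds $O(1)$ to each of $e_1,e_2,e_3$. The second derivative of what remains is at most $Cn^3L^2u^2/\xb$ in absolute value, because $t/(1+t\xi)\le u$. So it has type II and size $C$. \qed

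\end{document}
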